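\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{challenge}[theorem]{Challenge}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Massively Parallel Triangle Counting\\ with Less Memory and Fewer Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a graph with $n$ vertices, $m$ edges and $T$ triangles in the Massively Parallel Computation (MPC) model, with $S$ words per machine. Biswas, Eden, Liu, Mitrovi\'c and Rubinfeld approximate $T$ in $O(1)$ rounds and $\tO(m)$ total space under two conditions: $T=\tOm(\sqrt{m/S})$ and $S=\tOm(\max\{\sqrt m,n^2/m\})$. We remove the second condition and weaken the first.

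Our first algorithm works for every $S\ge n^\delta$, uses $O(m)$ total space, and needs only $T=\Omega(\min\{\alpha,\sqrt{m/S}\})$, where $\alpha$ is the arboricity. We then show that the square root is not optimal in dense graphs. With $n^{2+o(1)}$ total space, $T=\tOm((n^2/S)^{1/4})$ suffices, a quadratic improvement when $m=n^{2-o(1)}$. A polynomial improvement also holds with $\tO(m)$ total space for graphs with polynomially fewer than $n^2$ edges, for example when $S=n$ and $m\ge n^{1.99}$. It rests on a new way to compute prescribed entries of a matrix product with constant communication per entry.

We do not lower the exponent $1/2$ for all graphs. We show that doing so would beat the classical bound for exact triangle detection.
\end{abstract}

\section{Introduction}

Counting triangles is the simplest nontrivial subgraph counting problem, and it can be posed in an exact or an approximate form. In the MPC model, the goal in both cases is a constant number of rounds and total space close to the input size. No exact algorithm is known to achieve this on all graphs. Approximation algorithms do achieve it when the graph has enough triangles. We call the number of triangles that an algorithm needs its \emph{threshold}.

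To our knowledge, the best result of this kind is the main theorem of Biswas, Eden, Liu, Mitrovi\'c and Rubinfeld~\cite{BELMR}. It gives a $(1\pm\eps)$-approximation in $O(1)$ rounds and $\tO_\eps(m)$ total space, assuming
\[
\text{(i)}\quad T=\tOm\bigl(\sqrt{m/S}\bigr)
\qquad\text{and}\qquad
\text{(ii)}\quad S=\tOm\bigl(\max\{\sqrt m/\eps,\;n^2/m\}\bigr).
\]
Condition (ii) forces $S=\tOm(n^{2/3})$, and when $m=\tO(n)$ it asks for a machine that holds essentially the whole graph. This paper studies the following question:
\begin{center}
\emph{In constant rounds and near-linear total space,\\ how small can the machines and the threshold be?}
\end{center}

\subsection{The MPC Model}

The edges are initially spread arbitrarily over machines that hold $O(S)$ words of $O(\log n)$ bits each. In a round, every machine computes locally and then sends and receives $O(S)$ words. As in~\cite{BELMR,LS24}, local computation is not charged. The \emph{total space} is $S$ times the number of machines.

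Throughout, $\delta>0$ is any constant and $n^\delta\le S\le m$; for larger $S$ the graph fits on one machine. Also $0<\eps\le1$. Hidden constants may depend on $\delta$, the notation $\tO$ hides powers of $\log n$, and $C$ is a sufficiently large constant.

\subsection{Our Contributions}

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Work & Space per machine & Total space & Threshold\\
\midrule
\cite{BELMR} & $\tOm(\max\{\sqrt m,n^2/m\})$ & $\tO(m)$ & $\tOm(\sqrt{m/S})$\\
\cite{LS24} & $n^\delta$ & $O(m\alpha)$ & none (exact)\\
\textbf{Theorem~\ref{thm:general}} & any $S\ge n^\delta$ & $O(m)$ & $\Omega(\min\{\alpha,\sqrt{m/S}\})$\\
\textbf{Theorem~\ref{thm:dense}} & any $S\ge n^\delta$ & $n^{2+o(1)}$ & $\tOm((n^2/S)^{1/4})$\\
\textbf{Theorem~\ref{thm:linear}} & any $S\ge n^\delta$ & $\tO(m)$ & $\tOm(\sqrt{m/S}\cdot\frac{n^2}{m}\cdot Z^{-1/75})$\\
\bottomrule
\end{tabular}
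\caption{Constant-round triangle counting for constant $\eps$. Here $\alpha$ is the arboricity and $Z=\min\{S,m/S\}$. Theorem~\ref{thm:general} is listed with constant success probability.}
\end{table}

\subsubsection{General Graphs}

Our first theorem drops condition (ii) and trades total space against the threshold.

\begin{theorem}\label{thm:general}
Let $G$ have arboricity $\alpha$, let $\kappa=\min\{\alpha,\sqrt{m/S}\}$, and let $\lambda\ge1$. There is an MPC algorithm with $O(1)$ rounds and total space $O(\lambda m)$ that outputs a $(1\pm\eps)$-approximation of $T$ with probability at least $0.9$, provided that
\[
T\ge\frac{100\,\kappa}{\lambda\eps^2}.
\]
If $\lambda\ge8\kappa$, it outputs $T$ exactly with probability at least $0.9$, whatever $T$ is. The algorithm is not given $\alpha$ or $T$.
\end{theorem}

The median of $O(\log n)$ parallel runs succeeds with high probability. Taking $\lambda=100/\eps^2$ therefore recovers the theorem of~\cite{BELMR} without (ii). Taking $\lambda=1$ gives total space $O(m)$ for every $\eps$. In particular, the theorem covers sparse graphs on machines with $n^\delta$ words, a regime that~\cite{BELMR} left open.

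\subsubsection{Dense Graphs}

Our other two theorems go below the square root. Let $\omega(k)$ be the exponent of multiplying a $u\times u^k$ matrix by a $u^k\times u$ matrix over $\F_2$.

\begin{theorem}\label{thm:dense}
Fix $\sigma\in[0,1]$. If $T\ge C\eps^{-2}(n^2/S)^{\sigma/2}\log n$, then a $(1\pm\eps)$-approximation of $T$ can be computed with high probability in $O(1)$ rounds and total space
\[
\eps^{-2}\,n^{o(1)}\cdot S\,(n^2/S)^{\omega(1-\sigma)/2}.
\]
In particular, total space $\eps^{-2}n^{2+o(1)}$ suffices when $T\ge C\eps^{-2}(n^2/S)^{1/4}\log n$. Total space $\tO(\eps^{-2}n^2)$ suffices when $T\ge C\eps^{-2}(n^2/S)^{0.414}\log n$.
\end{theorem}

The exponent $1/4$ uses the recent bound $\omega(1/2)=2$ (Theorem~\ref{thm:rect}). Nothing else in the paper depends on that bound.

\begin{corollary}\label{cor:clique}
For constant $\eps$ and $T=\tOm(n^{1/4})$, a $(1\pm\eps)$-approximation of $T$ can be computed with high probability in $n^{o(1)}$ rounds of the Congested Clique.
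\end{corollary}

Ordinary fast matrix multiplication writes down all $n^2$ entries of a product. It therefore exceeds our space budget once $m\le n^{2-\Omega(1)}$. Liu and Seshadhri~\cite{LS24} single out graphs with large arboricity and $o(n^2)$ edges as the interesting open case. Our third theorem enters that range with the same resources as~\cite{BELMR}.

\begin{theorem}\label{thm:linear}
Let $Z=\min\{S,m/S\}$. If
\[
T\ge C\eps^{-2}\log n\cdot\sqrt{\frac mS}\cdot\frac{n^2}{m}\cdot Z^{-1/75},
\]
then a $(1\pm\eps)$-approximation of $T$ can be computed with high probability in $O(1)$ rounds and total space $\tO(\eps^{-2}m)$.
\end{theorem}

This improves (i) polynomially whenever $m\ge n^2/Z^\gamma$ with $\gamma<1/75$ and $Z=n^{\Omega(1)}$. For example, let $S=n$ and $d=m/n\ge n^{0.99}$. The threshold drops from $\sqrt d$ to $\tO(d^{0.497})$. We have not optimized the constants.

\subsubsection{A Barrier}

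The ideal result, asked for in~\cite{LS24}, would have no threshold at all. We do not obtain it, and for worst-case graphs our exponent is still $1/2$. Section~\ref{sec:barrier} explains the difficulty: any smaller exponent for all graphs would give an exact triangle detection algorithm on $P$ machines with polynomially less than the classical $m/P^{2/3}$ space per machine.

\subsection{Related Work}

Exact counting by assigning triples of vertex colors to machines goes back to~\cite{SV11,DLP12}. Koutris, Beame and Suciu~\cite{KBS16} treat high-degree vertices separately and obtain space $\tO(m/P^{2/3})$ on $P$ machines. Liu and Seshadhri~\cite{LS24} count exactly in $O(1)$ rounds and $O(m\alpha)$ total space by checking the wedges of Chiba and Nishizeki~\cite{CN85}. The term $\alpha$ in Theorem~\ref{thm:general} comes from sampling those wedges, as Bera and Seshadhri~\cite{BS20} do for streams. Our coloring estimator is a relative of the one of Pagh and Tsourakakis~\cite{PT12}, who keep the monochromatic triangles.

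Fast matrix multiplication was adapted to the Congested Clique in~\cite{CKK19,LeG16}, and Section~\ref{sec:dense} follows that approach. The closest result to Corollary~\ref{cor:clique} is by Censor-Hillel, Even and Vassilevska Williams~\cite{CEV24b}. Their algorithm \emph{detects} a triangle, and its round exponent reaches zero at $T=n^{0.3992}$. By our calculation, putting today's matrix multiplication exponents into their two subroutines lowers this to $n^{5/16}$. Corollary~\ref{cor:clique} needs fewer triangles and also counts them.

In the sequential setting, T\v{e}tek~\cite{Tet22} and Censor-Hillel, Even and Vassilevska Williams~\cite{CEV24a,CEV25} combine sampling with matrix multiplication. The unbalanced samples of Section~\ref{sec:reduction} come from these works and from~\cite{DLM22}. What we add there is a reduction with only two stages, as constant round complexity requires.

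\paragraph{Prescribed entries of a product.}
Alman and Vassilevska Williams~\cite{AV26} recently showed how to compute a sparse set of entries of a thin matrix product in less time than it takes to write the product down. Their cost per entry is a positive power of the inner dimension, which is too much for linear total space. Section~\ref{sec:linear} borrows their strategy of splitting a product into a part evaluated entry by entry and a part that is small enough to tabulate. It uses a different identity. Adding several products together and correcting afterwards goes back to Pan~\cite{Pan80}. Making the corrections cheap by exchanging indices was suggested by~\cite{ALPPW26}. Our use of progression-free sets is that of Ruzsa and Szemer\'edi~\cite{RS78}.

\section{Preliminaries}

We assume that $G=(V,E)$ has no isolated vertices and that $V=\{0,\dots,n-1\}$. We write $d(v)$ for the degree of $v$ and $t_v$ for the number of triangles containing $v$. Thus $\sum_vt_v=3T$.

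\paragraph{MPC primitives.}
Sorting and prefix sums on $n^{O(1)}$ words take $O(1/\delta)$ rounds and linear total space~\cite{GSZ11}. We use three standard consequences, each taking $O(1)$ rounds.
\begin{itemize}
\item Values can be summed by key in linear total space.
\item Any $q$ \emph{lookups} (by key, by position, or for a predecessor) in a table of size $L$ can be answered in total space $O(L+q)$.
\item Suppose a computation splits into independent \emph{groups}, each with input and output of known size $O(S)$. Then each group can be given to one machine, in total space linear in the sum of these sizes.
\end{itemize}

\paragraph{Sampling.}
Let $N$ be a power of two, and identify $\{0,\dots,N-1\}$ with the field $\F_N$. A \emph{rate} is one of the numbers $1,\frac12,\dots,\frac1N$. A \emph{random permutation} is a map $\pi(x)=ax+b$ with $a\ne0$ and $b$ uniformly random. The \emph{sample} at rate $p$ is $\cS(\pi,p)=\{x:\pi(x)<pN\}$.

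\begin{lemma}\label{lem:sample}
Each $x$ lies in $\cS(\pi,p)$ with probability $p$. For $x\ne x'$, we have $x\in\cS(\pi,p)$ and $x'\in\cS(\pi,p')$ with probability at most $pp'$. If $|U|\,p\ge1$, then $\cS(\pi,p)$ meets $U$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
The pair $(\pi(x),\pi(x'))$ is uniform among pairs of distinct elements. For $p\le p'$, the joint probability is thus $p(p'N-1)/(N-1)\le pp'$. The size of $U\cap\cS(\pi,p)$ has mean $\mu=|U|p$ and second moment at most $\mu+\mu^2$. So it is positive with probability at least $\mu/(1+\mu)$.
\end{proof}

\paragraph{Known results.}
We use the following three theorems.

\begin{theorem}[\cite{CN85}]\label{thm:cn}
$\sum_{uv\in E}\min\{d(u),d(v)\}\le2m\alpha$.
\end{theorem}

\begin{theorem}[\cite{Beh46}]\label{thm:behrend}
There is an explicit set $\cB\subseteq\{0,\dots,K-1\}$ of size $K^{1-o(1)}$ with no nontrivial three-term arithmetic progression.
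\end{theorem}

Let $R_k(u)$ be the tensor rank over $\F_2$ of multiplying a $u\times\lceil u^k\rceil$ matrix by a $\lceil u^k\rceil\times u$ matrix. Thus $R_k(u)=u^{\omega(k)+o(1)}$. The rank does not change when the three dimensions are permuted.

\begin{theorem}\label{thm:rect}
(a) $\omega(1/2)=2$. (b) $R_{0.172}(u)\le u^2(\log 2u)^{O(1)}$.
\end{theorem}

Part (a) is due to Uzna\'nski~\cite{Uzn26} in characteristic zero, building on~\cite{OAI26}. It holds over every field by~\cite[Theorem~1.2]{ABZ26}. Part (b) is due to Coppersmith~\cite{Cop82}; see~\cite{Wil18} for its use over $\F_2$.

\section{Overview of Our Techniques}

\subsection{General Graphs}

The algorithm of~\cite{BELMR} sends a random induced subgraph to each machine. We instead color the vertices with about $\sqrt{m/S}$ colors from a group, and count the triangles whose three colors sum to zero. The colors of an edge determine the third color, so an edge is needed in only three places. Moreover, distinct triangles are counted pairwise independently, even when they share an edge. High-degree vertices, which could overload a machine, are handled by a separate estimator.

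\subsection{Dense Graphs}

We sample each vertex with probability proportional to $t_v$. The values $t_v$ are unknown, but only $\tO(\eps^{-2})$ vertices with $t_v>0$ are sampled, and we can identify them with one batch of triangle detection queries. Each query concerns three random vertex sets whose sampling rates have a small product. Rectangular matrix multiplication answers these queries within $n^{2+o(1)}$ total space.

\subsection{Linear Total Space}

A detection query asks for about $m$ prescribed entries of a matrix product. Normally a machine stores some rows and columns and evaluates the prescribed entries where they cross. We let $K$ different products share a machine by \emph{adding} their inputs together. A progression-free set lets the machine read off each product, up to error terms that mix two different products.

We address the blocks of all $K$ products by one bit string, but each product splits this string into a row index and a column index in its own way. An error term takes its row index from one product and its column index from another, so it ignores many bits. There are thus few distinct error terms, and we tabulate them all. Each prescribed entry then visits one machine for the main term and one for the correction.

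\section{Approximate Triangle Counting in General Graphs}\label{sec:general}

In this section we prove Theorem~\ref{thm:general}. We may assume $\lambda\le8\kappa$. Let $c$ be the least power of two with $c\ge\sqrt{m/S}$, so that $m/c^2\le S<4m/c^2$. A vertex is \emph{heavy} if its degree exceeds $m/c$, and \emph{light} otherwise. There are at most $2c$ heavy vertices.

\subsection{Overview of the Algorithm and Challenges}

\begin{algorithm}[Count-General]\label{alg:general}\leavevmode
\begin{enumerate}
\item Compute $L=\sum_{uv\in E}\min\{d(u),d(v)\}$.
\item If $L\le cm$, estimate $T$ by sampling wedges (Section~\ref{sec:lists}) and stop.
\item Estimate the number $T_H$ of triangles with a heavy vertex (Section~\ref{sec:lists}).
\item Independently, estimate the number $T_L=T-T_H$ of light triangles by coloring (Section~\ref{sec:color}). Return the sum of the two estimates.
\end{enumerate}
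\end{algorithm}

Two issues arise in the last step.

\begin{challenge}\label{chal:var}
Many triangles may share a vertex or an edge. The variance must still be linear in their number.
\end{challenge}

\begin{challenge}\label{chal:load}
There may be far more than $S$ machines, and the colors have limited independence. Some pairs of colors may then receive more than $S$ edges.
\end{challenge}

\subsection{Wedges and Heavy Vertices}\label{sec:lists}

\begin{lemma}\label{lem:list}
Consider a list of $L'\le n^{O(1)}$ items, of which $T'$ are good. Suppose an item can be tested, given its position, by $O(1)$ lookups in tables of size $O(m)$. Then in $O(1)$ rounds and total space $O(\lambda m)$ we can compute an unbiased estimate of $T'$ with variance at most $2L'T'/(\lambda m)$. The estimate is exact if $\lambda m\ge2L'$.
\end{lemma}
\begin{proof}
Pad the list to a power-of-two length $N\le2L'$. Let $p$ be the least rate with $p\ge\min\{1,\lambda m/N\}$. Enumerate the $pN\le2\lambda m$ positions in $\cS(\pi,p)$ by inverting $\pi$. Test them, and divide the number of good ones by $p$. By Lemma~\ref{lem:sample}, the estimate is unbiased and has variance at most $T'(1-p)/p$.
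\end{proof}

In Step 2, the list consists of the pairs $(uv,x)$, where $uv$ is an edge and $x$ is a neighbor of its endpoint of lower degree (ties are broken by name). A pair is good if $uvx$ is a triangle and $x$ is its largest vertex. Each triangle gives exactly one good pair. A pair is located by a predecessor lookup in the prefix sums of $\min\{d(u),d(v)\}$, followed by a lookup in an adjacency list. By Theorem~\ref{thm:cn}, the list has length $L\le\min\{2\alpha,c\}\,m\le2\kappa m$.

If we reach Step 3, then $cm<L\le2m\alpha$, and hence $c\le2\kappa$. The list now consists of the at most $2cm\le4\kappa m$ pairs $(x,uv)$ with $x$ heavy and $uv\in E$. A pair is good if $uvx$ is a triangle whose smallest heavy vertex is $x$. There are $T_H$ good pairs.

\subsection{Light Triangles}\label{sec:color}

Let $h:V\to\F_2^{\log_2c}$ be uniform and $6$-wise independent. Such a function is described by $O(1)$ words. Fix a set $R$ of $r=\min\{c,\lceil\lambda\rceil\}$ colors. Let $X$ be the number of light triangles $uvw$ with $h(u)+h(v)+h(w)\in R$. Our estimate is $cX/r$. The next lemma resolves Challenge~\ref{chal:var}.

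\begin{lemma}\label{lem:color}
The estimate $cX/r$ has mean $T_L$ and variance $T_L(c/r-1)$.
\end{lemma}
\begin{proof}
Each of two distinct triangles has a vertex that the other lacks. Their color sums are therefore independent and uniform. So $X$ is a sum of $T_L$ pairwise independent indicators, each of mean $r/c$.
\end{proof}

\paragraph{MPC implementation.}
Let $E_{ij}$ be the set of edges $uv$ such that $u<v$ are light, $h(u)=i$ and $h(v)=j$. Cut $E_{ij}$ into $x_{ij}=\lceil|E_{ij}|/S\rceil$ chunks of at most $S$ edges. Consider each of the $rc^2$ ordered triples $(i,j,k)$ with $i+j+k\in R$. For every choice of one chunk from each of $E_{ij}$, $E_{jk}$ and $E_{ik}$, use one machine. It fetches the three chunks and counts the triangles $u<v<w$ with $uv$, $vw$ and $uw$ in the respective chunks. Each triangle counted by $X$ is found exactly once. The next lemma resolves Challenge~\ref{chal:load}.

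\begin{lemma}\label{lem:load}
The expected number of machines is $O(\lambda m/S)$.
\end{lemma}
\begin{proof}
Any two colors extend to exactly $r$ triples. By the AM--GM inequality, the number of machines is
\[
\sum_{i+j+k\in R}x_{ij}x_{jk}x_{ik}\le r\sum_{i,j}x_{ij}^3 .
\]
Three edges $e_1,e_2,e_3$ all lie in $E_{ij}$ with probability at most $c^{-|e_1\cup e_2\cup e_3|}$. Let $U$ be a set of at most four light vertices. Summing over the edges $e$ between light vertices, according to the size of $e\setminus U$, gives
\[
\sum_ec^{-|e\setminus U|}\le6+\frac{4(m/c)}{c}+\frac m{c^2}\le11S .
\]
Apply this to $e_3$, $e_2$ and $e_1$ in turn. We get $\E|E_{ij}|^3\le(11S)^3$, so $\E x_{ij}^3=O(1)$. The expected number of machines is thus $O(rc^2)=O(\lambda m/S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We compute the number of machines first, and abort if it exceeds $100$ times the bound of Lemma~\ref{lem:load}. This happens with probability at most $0.01$. Ignoring aborts, Lemmas~\ref{lem:list} and~\ref{lem:color} show that the output has mean $T$ and variance at most $8\kappa T/\lambda$. By Chebyshev's inequality, it errs by more than $\eps T$ with probability at most $8\kappa/(\lambda\eps^2T)\le0.08$. If $\lambda=8\kappa$, every estimator used is exact.
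\end{proof}

\section{From Approximate Counting to Detection}\label{sec:reduction}

From now on, $N=2^w$ is the least power of two with $N\ge n$.

\begin{definition}
Let $\tau\le N$ be a power of two. A \emph{$\tau$-query} has fixed rates $p_1,p_2,p_3$ with $p_1p_2p_3=1/\tau$, independent random permutations $\pi_1,\pi_2,\pi_3$, and vertex sets $A_i\subseteq\cS(\pi_i,p_i)$ whose membership every machine can test. It asks whether $G$ has a triangle $(a_1,a_2,a_3)\in A_1\times A_2\times A_3$.
\end{definition}

\begin{theorem}\label{thm:reduction}
Suppose that every $\tau$-query can be answered in $O(1)$ rounds, with error probability at most $n^{-6}$ and expected total space at most $\Lambda$, where $\Lambda\ge m$. If $T\ge C\eps^{-2}\tau\log n$, then a $(1\pm\eps)$-approximation of $T$ can be computed with high probability in $O(1)$ rounds and total space $\tO(\eps^{-2}\Lambda)$.
\end{theorem}

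Let $\ell=w+1$ be the number of rates. Set $z=200/\eps^2$ and $\beta=4\ell z$. We may assume $T\ge8\beta\tau$, and in particular $\eps^{-2}\le n^3$. We work with a guess $g\ge\beta\tau$ for $T$.

\subsection{An Ideal Estimator}

The following is threshold sampling in the sense of~\cite{DLT05}. Let $p_v$ be the least rate with $p_v\ge\min\{1,zt_v/g\}$. Draw $\pi_1$, and call $v$ \emph{selected} if $v\in\cS(\pi_1,p_v)$. Define
\[
Y=\frac13\sum_{v\text{ selected}}\frac{t_v}{p_v}.
\]
By Lemma~\ref{lem:sample}, $\E Y=T$ and
\[
\Var Y\le\frac19\sum_{v:\,p_v<1}\frac{t_v^2}{p_v}\le\frac{Tg}{3z}.
\]
Chebyshev's inequality gives, with probability at least $0.99$,
\begin{equation}\label{eq:ideal}
|Y-T|\le\tfrac\eps2\max\{T,g\}.
\end{equation}

\subsection{Finding the Selected Vertices}

Let $k$ be the least power of two with $k\ge20000\,\ell\beta$.

\begin{algorithm}[Estimate$(g)$]\label{alg:estimate}\leavevmode
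\begin{enumerate}
\item Draw $\pi_1$. Make $\pi_1^{-1}(0)$ a \emph{candidate}.
\item For all rates $p,q,q'$ with $pqq'\le\beta/g$, run $C\log n$ independent trials in parallel:
\begin{enumerate}
\item Draw $\pi_2$, $\pi_3$, and a pairwise independent hash of $V$ into $k$ buckets. Let $A_2=V\cap\cS(\pi_2,q)$ and $A_3=V\cap\cS(\pi_3,q')$.
\item For each bucket and each $j\le w$, query $(A_1,A_2,A_3)$, where $A_1$ consists of the vertices of $\cS(\pi_1,p)$ in that bucket whose $j$th bit is $1$.
\item For each bucket, read its $w$ answers as the bits of a name. Make that name a candidate.
\end{enumerate}
\item Compute $t_v$ for every candidate $v\in V$. Return the sum defining $Y$, restricted to the distinct candidates.
\end{enumerate}
\end{algorithm}

Since $pqq'\le\beta/g\le1/\tau$, the three rates can be raised until their product is exactly $1/\tau$. So each query is a $\tau$-query. There are $\tO(\eps^{-2})$ queries and candidates. Computing one value $t_v$ takes total space $O(m)$: for every edge $xy$, look up $vx$ and $vy$. The algorithm therefore runs in $O(1)$ rounds and expected total space $\tO(\eps^{-2}\Lambda)$.

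\begin{lemma}\label{lem:find}
Suppose that $g\ge T/4$ and that all queries are answered correctly. With probability at least $0.98$, every selected vertex with $t_v>0$ is a candidate.
\end{lemma}
\begin{proof}
By Markov's inequality, with probability at least $0.99$ every rate $p$ satisfies
\begin{equation}\label{eq:mass}
\sum_{u\in V\cap\cS(\pi_1,p)}t_u\le300\,\ell Tp.
\end{equation}
Fix such a $\pi_1$ and a selected $v$ with $t_v>0$, and let $p=p_v$. If $p=1/N$, then $v$ is found in Step 1. Otherwise, the minimality of $p$ gives $t_v>pg/(2z)$.

\emph{Choosing the rates.} Let $e_x$ be the number of $y$ for which $vxy$ is a triangle. Then $\sum_xe_x=2t_v$. So for some $0\le i<w$, the set $U=\{x:2^i\le e_x<2^{i+1}\}$ satisfies $|U|\,2^i\ge t_v/\ell$. Let $q'=2^{-i}$, and let $q$ be the least rate with $q\ge1/|U|$. Then $qq'\le2\ell/t_v$. Hence $pqq'\le4\ell z/g=\beta/g$, and Step 2 uses these rates.

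\emph{One trial.} Call $u$ \emph{active} if $\{u\}\times A_2\times A_3$ contains a triangle. By Lemma~\ref{lem:sample}, $A_2$ contains some $x\in U$ with probability at least $1/2$. Given this, $A_3$ contains one of the $e_x$ partners of $x$ with probability at least $1/2$. So $v$ is active with probability at least $1/4$.

Any other vertex $u$ is active with probability at most $2t_uqq'$. Independently, it shares the bucket of $v$ with probability $1/k$. By~\eqref{eq:mass}, the probability that another active vertex of $\cS(\pi_1,p)$ shares this bucket is at most
\[
\frac{600\,\ell T\,pqq'}{k}\le\frac{2400\,\ell\beta}{k}\le\frac18.
\]
With probability at least $1/8$, then, $v$ is the only active vertex of $\cS(\pi_1,p)$ in its bucket. In that case the answers spell $v$. All $C\log n$ trials fail with probability at most $0.01/n$, and a union bound over $v$ finishes the proof.
\end{proof}

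\subsection{Removing the Guess}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Abort a run of Algorithm~\ref{alg:estimate} if it would use more than $100$ times its expected space bound. For $g\ge T/4$, a run returns a value satisfying~\eqref{eq:ideal} with probability at least $0.9$.

For every power of two $g\in[\beta\tau,n^3]$, let $Y_g$ be the median of $O(\log n)$ independent runs. All runs are performed in parallel. With high probability, $Y_g$ satisfies~\eqref{eq:ideal} for every $g\ge T/4$. Output $Y_g$ for the largest $g$ with $Y_g\ge g$.

If $g>2T$, then $Y_g\le T+g/2<g$. If $T/4<g\le T/2$, then $Y_g\ge T/2\ge g$, and one of our guesses is in this range. So the chosen $g$ lies in $(T/4,2T]$, and~\eqref{eq:ideal} gives $|Y_g-T|\le\eps T$.
\end{proof}

\section{Approximate Triangle Counting in Dense Graphs}\label{sec:dense}

Let $b$ be the largest power of two with $b^2\le S$, and in this section let $c=N/b$. Let $\tau$ be the least power of two with $\tau\ge c^\sigma$. Note that $\tau\le c$.

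\begin{lemma}\label{lem:dense}
Let $\gamma\in[2,3]$ and $\phi\ge1$, and suppose that $R_{1-\sigma}(u)\le\phi u^\gamma$ for all $u\le n$. Then a $\tau$-query can be answered in $O(1)$ rounds, with error probability at most $n^{-6}$ and total space $\tO(\phi^{O(1)}Sc^\gamma)$.
\end{lemma}
\begin{proof}
Index $A_i$ by $\pi_i$. Let $X$, $Y$ and $W$ be the adjacency matrices of the pairs $(A_1,A_2)$, $(A_2,A_3)$ and $(A_3,A_1)$, padded with zeros so that the $i$th dimension is $p_iN$. Replace every $1$ by an independent random bit.

Over $\F_2$, the value $\tr(XYW)$ is a multilinear cubic polynomial in these bits. It is the zero polynomial exactly when there is no triangle. Otherwise it equals $1$ with probability at least $1/8$. It suffices to evaluate it $O(\log n)$ times in parallel.

\emph{A decomposition.} Cut the matrices into $b\times b$ blocks. Write $p_i=\tau^{-x_i}$ with $x_i\ge0$ and $x_1+x_2+x_3=1$. Measured in blocks, the $i$th dimension is the integer $cp_i\le c^{1-\sigma x_i}$. Put $f=\lceil12/\delta\rceil$ and $u_i=\lceil c^{x_i/f}\rceil$, so that $u_i\le S^{1/6}$ for large $n$.

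Let $\mathsf T_i$ be the matrix multiplication tensor whose $i$th dimension is $\lceil u_i^{1-\sigma}\rceil$ and whose other two dimensions are $u_i$. The tensor $(\mathsf T_1\otimes\mathsf T_2\otimes\mathsf T_3)^{\otimes f}$ has $i$th dimension at least
\[
c^{x_i(1-\sigma)+1-x_i}=c^{1-\sigma x_i}.
\]
After more padding, rank decompositions of its $3f$ factors therefore give an identity
\[
\tr(XYW)=\sum_{\mu=1}^{R}\tr(\hat X_\mu\hat Y_\mu\hat W_\mu),
\qquad
R\le\prod_i(\phi u_i^\gamma)^f=O(\phi^{3f}c^\gamma).
\]
Here $\hat X_\mu$, $\hat Y_\mu$ and $\hat W_\mu$ are linear combinations of the blocks of $X$, $Y$ and $W$.

\emph{MPC implementation.} A decomposition of $\mathsf T_i$ has $O(u_i^5)=O(S)$ coefficients, so every machine can find the same optimal one by exhaustive search. The linear map from the blocks of $X$ to $(\hat X_\mu)_\mu$ is a Kronecker product of $3f$ small maps, and we apply these one at a time. Applying one of them splits into groups with at most $u_i^2$ inputs and $u_i^3$ outputs. The rank of a matrix multiplication tensor is at least the size of each of its matrices, so every intermediate array has at most $Rb^2$ entries. We treat $Y$ and $W$ in the same way. Finally, each $\mu$ is handled by one machine, and the results are summed.
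\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
We have $c=\Theta(n/\sqrt S)$. Apply Lemma~\ref{lem:dense} with $\gamma=\omega(1-\sigma)$ and $\phi=n^{o(1)}$, and then Theorem~\ref{thm:reduction}. For the first special case, take $\sigma=1/2$ and use Theorem~\ref{thm:rect}(a). For the second, take $\sigma=0.828$, $\gamma=2$ and $\phi=(\log n)^{O(1)}$, by Theorem~\ref{thm:rect}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clique}]
Take $S=n$ and $\sigma=1/2$. Each node simulates $n^{o(1)}$ machines. Lenzen's routing scheme~\cite{Len13} delivers the messages of one MPC round in $n^{o(1)}$ rounds.
\end{proof}

\section{Beating the Square Root in Linear Total Space}\label{sec:linear}

We now prove Theorem~\ref{thm:linear}. If $Z$ is bounded by a constant, or if $n^2/m>Z^{1/75}$, the claim follows from Theorem~\ref{thm:general}. So assume that $Z$ is large and $n^2/m\le Z^{1/75}$. We may also assume that $S$ is a power of two. Let $K=2^s$ be the largest power of two with $K\le Z^{1/36}$.

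\subsection{Superposing Matrix Products}\label{sec:identity}

\begin{lemma}\label{lem:code}
For large $s$, there are sets $\Sigma_0,\dots,\Sigma_{K-1}\subseteq\{1,\dots,18s\}$, each of size $9s$, such that $|\Sigma_{\theta''}\setminus\Sigma_{\theta'}|\ge3s$ whenever $\theta'\ne\theta''$.
\end{lemma}
\begin{proof}
Choose the sets greedily among the $\binom{18s}{9s}\ge2^{18s}/(18s+1)$ possibilities. Let $H_2$ be the binary entropy function. Each choice rules out at most $\sum_{i<3s}\binom{9s}i^2\le2^{18sH_2(1/3)}\le2^{16.6s}$ sets. So we can make at least $2^{1.4s}/(18s+1)\ge K$ choices.
\end{proof}

Let $\cB$ be the set from Theorem~\ref{thm:behrend}, and let $b$ and $D_0$ be positive integers. A \emph{tile} consists of $K$ integer matrix products $X^\theta Y^\theta$, for $0\le\theta<K$. Here $X^\theta$ has size $K^9b\times|\cB|D_0$, and $Y^\theta$ has size $|\cB|D_0\times K^9b$.

Cut $X^\theta$ into $b\times D_0$ blocks $X^\theta[I,t]$, and $Y^\theta$ into $D_0\times b$ blocks $Y^\theta[t,J]$. The indices range over $I,J\in\{0,1\}^{9s}$ and $t\in\cB$. For integers $t\notin\cB$, define these blocks to be zero.

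For $y\in\{0,1\}^{18s}$, let $I_\theta(y)$ be the restriction of $y$ to $\Sigma_\theta$, and let $J_\theta(y)$ be its restriction to the complement. For each $\theta$, the map $y\mapsto(I_\theta(y),J_\theta(y))$ is a bijection onto the $b\times b$ blocks of $X^\theta Y^\theta$. Write $P_\theta(y)$ for the block addressed by $y$. Put
\[
X^\theta_t(y)=X^\theta[I_\theta(y),t],
\qquad
Y^\theta_t(y)=Y^\theta[t,J_\theta(y)].
\]
Define the \emph{superposed blocks}
\[
\hat X_p(y)=\sum_\theta X^\theta_{p-\theta}(y),
\qquad
\hat Y_q(y)=\sum_\theta Y^\theta_{q+\theta}(y).
\]
They vanish for all but $O(K)$ values of $p$ and $q$. Define also
\[
F_{\theta,\theta',\theta''}(y)=\sum_{t\in\cB}X^{\theta'}_{t+\theta-\theta'}(y)\;Y^{\theta''}_{t-\theta+\theta''}(y).
\]

\begin{lemma}\label{lem:identity}
For all $\theta$ and $y$,
\begin{equation}\label{eq:identity}
P_\theta(y)=\sum_{t\in\cB}\hat X_{t+\theta}(y)\,\hat Y_{t-\theta}(y)\;-\;\sum_{\theta'\ne\theta''}F_{\theta,\theta',\theta''}(y).
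\end{equation}
For $\theta'\ne\theta''$, the matrix $F_{\theta,\theta',\theta''}(y)$ depends only on a fixed set of at most $15s$ bits of $y$.
\end{lemma}
\begin{proof}
Expanding the first sum in~\eqref{eq:identity} gives the sum of $F_{\theta,\theta',\theta''}(y)$ over all pairs $(\theta',\theta'')$.

Suppose that $\theta'=\theta''$, and put $\Delta=\theta-\theta'$. The term with index $t$ vanishes unless $t-\Delta$, $t$ and $t+\Delta$ all lie in $\cB$. This forces $\Delta=0$. So the only such pair that contributes is $(\theta,\theta)$, and $F_{\theta,\theta,\theta}(y)=P_\theta(y)$. This proves~\eqref{eq:identity}.

Now suppose that $\theta'\ne\theta''$. The left factors use only the bits in $\Sigma_{\theta'}$, and the right factors use only the bits outside $\Sigma_{\theta''}$. Neither uses the bits in $\Sigma_{\theta''}\setminus\Sigma_{\theta'}$, and there are at least $3s$ of these.
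\end{proof}

We call the first sum in~\eqref{eq:identity} the \emph{main term}. For each triple $(\theta,\theta',\theta'')$ with $\theta'\ne\theta''$ and each setting of the relevant bits, we have one \emph{correction matrix}. A tile has $K^{19}$ output blocks, but at most $K^3\cdot2^{15s}=K^{18}$ correction matrices.

\subsection{Cutting a Query into Tiles}\label{sec:params}

Let $b$ be the power of two with
\[
\frac{N^2S}{mK}\le b^2<\frac{4N^2S}{mK}.
\]
Since $N^2/m\le4Z^{1/75}\le K/4$, we have $b^2\le S$. Put $D_0=S/(Kb)$. This is a power of two, and it is at least $\sqrt S/K\ge1$. Let $D$ be the largest power of two with $D\le|\cB|D_0$. Then
\[
D\le\frac Sb\le\frac{\sqrt{mKS}}N\le N,
\]
because $KS\le m\le N^2$. Set $\tau=N/D$. Since $D>|\cB|S/(2Kb)$,
\begin{equation}\label{eq:tau}
\tau<\frac{4K}{|\cB|}\cdot\sqrt{\frac mS}\cdot\frac{N^2}{m}\cdot K^{-1/2}
=O\Bigl(\sqrt{\frac mS}\cdot\frac{n^2}{m}\cdot Z^{-1/75}\Bigr).
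\end{equation}
The last step uses $|\cB|=K^{1-o(1)}$ and $K>Z^{1/36}/2$. In particular, $\tau=O(\sqrt{m/S})$.

Consider a $\tau$-query. By symmetry, assume that $p_1\ge p_2\ge p_3$. Index $A_i$ by $\pi_i$. Let $X$ and $Y$ be the zero-padded adjacency matrices of $(A_1,A_3)$ and $(A_3,A_2)$. The answer is yes exactly when $(XY)[a_1,a_2]>0$ for some edge $(a_1,a_2)\in A_1\times A_2$.

We have $p_3\ge1/\tau$, so $p_3N\ge D$. We also have $p_2^2\ge p_2p_3\ge1/\tau$, so
\[
\frac{p_2N}{b}\ge\frac{\sqrt{mK/S}}{2\sqrt\tau}=\Omega\bigl((m/S)^{1/4}\sqrt K\bigr)=\Omega(K^{9.5}).
\]
Thus $p_1N\ge p_2N\ge K^9b$. All of these numbers are powers of two. The product $XY$ therefore splits into exactly
\[
\frac{p_1N\cdot p_2N\cdot p_3N}{(K^9b)^2\,D}=\frac{N^2}{K^{18}b^2}
\]
products of a $K^9b\times D$ matrix by a $D\times K^9b$ matrix. Their number is a power of two and is at least $m/(4SK^{17})\ge K$. Pad their inner dimension to $|\cB|D_0$ and group them into tiles. The number of pairs (tile, $y$) is
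\begin{equation}\label{eq:cells}
Q=\frac{N^2}{Kb^2}\le\frac mS .
\end{equation}

An entry of one of the small products is \emph{wanted} if its row and column form an edge of $A_1\times A_2$. It is enough to compute all wanted entries. Let $M$ be their number. In expectation there are at most $2mp_1p_2$ such edges. Each is wanted in $p_3N/D=1/(p_1p_2)$ products. Hence
\begin{equation}\label{eq:wanted}
\E M\le2m .
\end{equation}

\subsection{MPC Implementation Details}

\begin{algorithm}[Wanted-Entries]\label{alg:wanted}\leavevmode
\begin{enumerate}
\item Compute all superposed blocks.
\item For each pair (tile, $y$), evaluate the main term of~\eqref{eq:identity} at the wanted entries of $P_0(y),\dots,P_{K-1}(y)$.
\item Compute all correction matrices.
\item Subtract the corrections from each wanted entry.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:wanted}
Algorithm~\ref{alg:wanted} computes all wanted entries in $O(1)$ rounds and total space $O(m+M)$.
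\end{lemma}
\begin{proof}
Correctness is Lemma~\ref{lem:identity}. Every machine can construct $\cB$ and the sets $\Sigma_\theta$. Each entry of $X^\theta$ or $Y^\theta$ is obtained by one lookup in $E$, and all integers fit in $O(1)$ words. We bound the steps in turn, using $K^{19}\le S$ and~\eqref{eq:cells}.

\emph{Step 1.} Form one group for each tile and each position within a $b\times D_0$ block. Its input is the at most $K\cdot K^9\cdot K$ entries of the blocks $X^\theta[I,t]$ at that position. Its output is the $O(K^{19})$ entries of the blocks $\hat X_p(y)$ at that position. The total size is $O(Q\cdot KbD_0)=O(QS)=O(m)$. The blocks $\hat Y_q(y)$ are computed in the same way.

\emph{Step 2.} The superposed blocks of one pair (tile, $y$) occupy $O(KbD_0)=O(S)$ words. They determine the main term for all $K$ values of $\theta$. Cut the wanted entries of this pair into chunks of at most $S$, and give each chunk a machine that fetches these blocks. This uses at most $Q+M/S$ machines.

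\emph{Step 3.} There are at most $K^{18}$ correction matrices per tile, and so at most $Q$ in all. Each has $b^2\le S$ entries and depends on at most $2|\cB|bD_0\le2S$ input entries. So one machine computes it.

\emph{Step 4.} Form one group for each tile and each position within a $b\times b$ block. It receives the at most $K^{18}$ entries of correction matrices at that position. It also receives the at most $K^{19}$ wanted entries at that position, together with their main terms. It can then finish evaluating~\eqref{eq:identity}. Every item is sent to a single group, so the total size is $O(Qb^2+M)=O(m+M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By Lemma~\ref{lem:wanted} and~\eqref{eq:wanted}, a $\tau$-query can be answered in $O(1)$ rounds and expected total space $O(m)$. Apply Theorem~\ref{thm:reduction} with the value of $\tau$ bounded in~\eqref{eq:tau}.
\end{proof}

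\section{A Barrier for General Graphs}\label{sec:barrier}

The next reduction duplicates vertices, as in the conditional lower bound of~\cite{CEV24a}.

\begin{proposition}\label{prop:barrier}
Let $1\le\tau\le m$ be an integer, and let $\Lambda\ge m$. Suppose that, among graphs with at most $6m$ edges, those with no triangle can be distinguished from those with at least $\tau$ triangles with high probability, in $O(1)$ rounds and total space $\Lambda$. Then triangle detection in graphs with $m$ edges can be solved with high probability in $O(1)$ rounds and total space $O(\tau\Lambda)$, with the same $S$.
\end{proposition}
\begin{proof}
At most $2\tau$ vertices have degree above $m/\tau$. Compute $t_v$ for each of them, using total space $O(m)$ per vertex. Use prefix sums to split the other vertices into $O(\tau)$ sets, each of total degree at most $2m/\tau$.

For each such set $U$, build a tripartite graph. Two of its parts are copies of $V$, joined according to $E$. The third part has $\tau$ twins of every $u\in U$, each joined to both copies of every neighbor of $u$. This graph has at most $6m$ edges. It has at least $\tau$ triangles if some vertex of $U$ lies in a triangle of $G$, and none otherwise. Test all these graphs in parallel.
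\end{proof}

Suppose that the threshold $(m/S)^{1/2-\eta}$, for a constant $\eta>0$, could be achieved on all graphs in total space $\tO(m)$. Proposition~\ref{prop:barrier} would then detect a single triangle with $P=\tO((m/S)^{3/2-\eta})$ machines, that is, with $S=\tO(m/P^{2/(3-2\eta)})$. For $S\ge\sqrt m$, we know of no polynomial improvement on $m/P^{2/3}$ that holds for all graphs.

\section{Open Questions}

\paragraph{All densities.}
Can the exponent $1/2$ be lowered for every graph? Section~\ref{sec:linear} exploits the sparsity of only one of the three adjacency matrices. Superposition makes the other two dense, and this is the source of the factor $n^2/m$ in Theorem~\ref{thm:linear}.

\paragraph{Dense graphs.}
If $\omega(1)=2$, then Theorem~\ref{thm:dense} with $\sigma=0$ gives threshold $O(\eps^{-2}\log n)$ in total space $\eps^{-2}n^{2+o(1)}$. Can the exponent $1/4$ be lowered without faster matrix multiplication? Can it be reached in total space $\tO(n^2)$?

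\paragraph{Larger subgraphs.}
We have treated only triangles. The pairwise independence in Lemma~\ref{lem:color} uses the fact that one linear condition on the colors is enough. Larger cliques need several conditions, and copies that share many vertices then become correlated. What is the right threshold for them?

\end{document}
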